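\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\begin{document}

\title{Calculating the interference of the $\omega(4S)$ and $\omega(3D)$ states in the $e^+e^-\to b_1(1235)\pi$ process}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The enhancement near 2.2 GeV in $e^+e^-\to b_1(1235)\pi$ has been attributed to interference between the $\omega(4S)$ and $\omega(3D)$. Their relative phase in this channel has so far been a fit parameter, and two existing fits give values close to $0$ and close to $\pi$. We calculate it in the quark pair creation model with oscillator wave functions, keeping both helicity amplitudes allowed by parity. The $(n+1)^3S_1$ and $n^3D_1$ decay amplitudes are related by an explicit $2\times2$ matrix that contains none of the polynomials responsible for radial node effects. We use it to prove that the two resonance residues have a negative overlap throughout a wide range of meson sizes, for every $n\ge3$. The relative phase of the unmixed states is therefore $\pi$. Their interference is destructive, except in a 30 MeV window where it adds at most $4.3\%$. We also obtain their relative strength and $b_1$ polarizations in closed form, and a sum rule that holds for any $4S$--$3D$ mixing. All results are analytic, and no fit to data is made.
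\end{abstract}

\maketitle

\section{INTRODUCTION}

Above 2 GeV the light vector mesons are spaced by about their widths, so a structure in an $e^+e^-$ cross section need not correspond to one state. Reading the spectrum from such data requires knowing how neighboring states interfere.

The BESIII Collaboration has decomposed $e^+e^-\to\omega\pi^+\pi^-$ between 2.00 and 3.08 GeV into five subprocesses, one of which is $b_1(1235)\pi$. Together they show a structure with $M=2200\pm11\pm17$ MeV and $\Gamma=74\pm20\pm24$ MeV~\cite{BESIII}. The $\omega(4S)$ and $\omega(3D)$ are both expected in this region~\cite{Pang,Wang}. Table~\ref{tab:input} lists their properties in the modified Godfrey--Isgur (MGI) model.

Wu, Bai, and Wang~\cite{Wu} described the $b_1\pi$ cross section with these two states and a continuum, fitting two couplings and two phases for the resonances. They concluded that the states contribute comparably and interfere constructively. Their phases differ by $0.14\pm0.15$ rad. Earlier, Zhou, Wang, and Liu~\cite{Zhou} had fitted $e^+e^-\to\omega\pi^0\pi^0$ with the same states, and their two $b_1\pi$ phases differ by $3.02\pm0.06$ rad. (We have added the quoted errors in quadrature.) Fits of this kind cannot easily settle the matter, because different couplings and phases can give the same line shape~\cite{multi}.

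Other recent work has treated $4S$--$3D$ mixing~\cite{Bai,review} and dilepton widths~\cite{WangLu}. The mixed-state widths of Ref.~\cite{Bai} depend on the sign we want, and so contain it implicitly for one set of wave functions. However, decay amplitudes of high radial excitations are sensitive to node positions~\cite{Pang,nodes} and change sign as the meson sizes are varied. It is therefore not evident that the quark model predicts a definite phase.

In this work we show that it does. The $\omega(4S)$ and $\omega(3D)$ couple to the photon with opposite signs, while their $b_1\pi$ amplitudes always have a positive overlap in the size range of Eq.~(\ref{eq:domain}), wherever the nodes lie. This replaces the fitted relative phase and coupling ratio of Ref.~\cite{Wu} by calculated ones. It supports the finding of comparable contributions and reverses the sign of the interference. We also correct the vertex used in Ref.~\cite{Wu}, which violates parity for an axial $b_1$.

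Section~\ref{sec:model} derives the couplings and proves the sign. Section~\ref{sec:xs} gives the cross section and the effect of mixing. Section~\ref{sec:num} evaluates the formulas and compares them with earlier work, and Sec.~\ref{sec:sum} is a summary.

\begin{table}[b]
\begin{ruledtabular}
\begin{tabular}{ccccc}
State & $m_R$ (MeV) & $\Gamma_R$ (MeV) & $\Gamma_{e^+e^-}$ (eV) & $|f_R|$\\
\hline
$\omega(4S)$ & 2180 & 104 & 7.0 & 264\\
$\omega(3D)$ & 2283 & 94 & 1.8 & 532\\
\end{tabular}
\end{ruledtabular}
\caption{Published MGI parameters~\cite{Wang,Zhou,Bai}. The proofs in Sec.~\ref{sec:model} do not depend on them.}
\label{tab:input}
\end{table}

\section{QUARK MODEL FRAMEWORK FOR THE $\omega(4S)$ AND $\omega(3D)$}
\label{sec:model}

We treat the pair $(n+1)^3S_1$ and $n^3D_1$, labeled $R=S,D$, and write $N=n+3/2$. The case of interest is $n=3$. All quarks have the same mass $m$, and the $b_1$ is treated as narrow. We use oscillator wave functions. The two $\omega$ states belong to one shell and share a size parameter $\beta$, while $\beta_{b_1}$ and $\beta_\pi$ are independent.

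\subsection{Wave functions and photon couplings}

A vector meson at rest with polarization $i$ has the wave function $\Phi^R_{il}(\bm k)\sigma_l$. This is a matrix in the quark and antiquark spin indices, in the convention where a spin singlet is the unit matrix. Color and flavor factors are the same for both states and are omitted. We have
\begin{equation}
\Phi^S_{il}=\frac{\delta_{il}\,\phi_{n,0}}{\sqrt{4\pi}},\quad
\Phi^D_{il}=\frac{3\hat k_i\hat k_l-\delta_{il}}{\sqrt2}\,\frac{\phi_{n-1,2}}{\sqrt{4\pi}},
\end{equation}
with
\begin{equation}
\phi_{jL}=(-1)^j\mathcal N_{jL}\Big(\frac k\beta\Big)^{L}
L_j^{L+1/2}\Big(\frac{k^2}{\beta^2}\Big)e^{-k^2/2\beta^2}
\end{equation}
and $\mathcal N_{jL}^2=2\,j!/[\beta^3\Gamma(j+L+3/2)]$. The phase convention cancels in the product of production and decay amplitudes, provided the same $\Phi^R$ is used in both.

We obtain the photon coupling from free Dirac spinors, in the spirit of the mock-meson method~\cite{GI}. With $E=\sqrt{m^2+k^2}$,
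\begin{equation}
\frac{\bar u(\bm k)\gamma^i v(-\bm k)}{2E}=J_{il}\sigma_l,\quad
J_{il}=\delta_{il}-\Big(1-\frac mE\Big)\hat k_i\hat k_l .
\label{eq:current}
\end{equation}
The coupling $g_R=m_R^2/f_R$ is a positive multiple of $\int d^3k\,J_{il}\Phi^R_{il}$, so that
\begin{equation}
\begin{aligned}
g_S&\propto\int_0^\infty dk\,k^2\Big(2+\frac mE\Big)\phi_{n,0},\\
g_D&\propto-\sqrt2\int_0^\infty dk\,k^2\Big(1-\frac mE\Big)\phi_{n-1,2}.
\end{aligned}
\label{eq:g}
\end{equation}

Both integrals are positive, although their integrands oscillate. The Laplace transform of a Laguerre polynomial gives, up to a positive constant,
\begin{equation}
\int_0^\infty\! dk\,k^{L+2}\phi_{jL}\,e^{-yk^2/2\beta^2}\propto
I(y)=\frac{(1-y)^j}{(1+y)^{j+L+3/2}} .
\end{equation}
Since $I(1/y)=(-1)^jy^{L+3/2}I(y)$, a weight $W(y)$ gives
\begin{multline}
\int_0^\infty dy\,W I=\int_0^1dy\,I(y)\\
\times\big[W(y)+(-1)^jy^{L-1/2}W(1/y)\big].
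\label{eq:fold}
\end{multline}
With $\epsilon=m^2/2\beta^2$, the weights we need follow from
\begin{equation}
\begin{aligned}
\frac mE&=\int_0^\infty dy\,\sqrt{\frac{\epsilon}{\pi y}}\,e^{-\epsilon y}\,e^{-yk^2/2\beta^2},\\
\frac{1-m/E}{k^2}&=\int_0^\infty \frac{dy}{2\beta^2}\,\mathrm{erfc}(\sqrt{\epsilon y})\,e^{-yk^2/2\beta^2}.
\end{aligned}
\end{equation}
For the first weight and $L=0$, the bracket in Eq.~(\ref{eq:fold}) is positive because $e^{-\epsilon/y}<y^{-1/2}e^{-\epsilon y}$ on $(0,1)$. For the second weight and $L=2$, it is positive because erfc is positive and decreasing. The constant term in $g_S$ contributes $I(0)>0$. Hence, for all $n$, $m$, and $\beta$,
\begin{equation}
g_S>0>g_D .
\label{eq:gsign}
\end{equation}

\subsection{Decay amplitudes in the quark pair creation model}

In the quark pair creation (QPC) model~\cite{QPC}, the created pair has the spin matrix $\bm\sigma\cdot(\bm k-\bm P)$, where $\bm P$ is the $b_1$ momentum. General oscillator formulas and equal-size tables are available~\cite{Roberts,Barnes}. We derive a form that displays the relation between the two initial states.

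Both final mesons have the internal momentum $\bm q=\bm k-\bm K$, with $\bm K=\bm P/2$. The product of their wave functions is proportional to $(\bm e^*\!\cdot\bm q)\,e^{-q^2/b^2}$, where $\bm e$ is the rest-frame polarization of the $b_1$ and
\begin{equation}
2/b^2=1/\beta_{b_1}^2+1/\beta_\pi^2 .
\end{equation}
Both are spin singlets, so the spin factor is $\mathrm{Tr}[\sigma_l\,\bm\sigma\cdot(\bm k-\bm P)]$. Apart from a factor common to $S$ and $D$, the amplitude is $T^R_{ij}e_j^*$ with
\begin{equation}
\begin{aligned}
T^R_{ij}&=\int d^3k\,\Phi^R_{il}(\bm k)\,(q-K)_l\,q_j\,e^{-q^2/b^2}\\
&=h_{R\perp}(\delta_{ij}-\hat P_i\hat P_j)+h_{R\parallel}\hat P_i\hat P_j .
\end{aligned}
\label{eq:T}
\end{equation}
The second quark-line diagram gives the same integral after $\bm k\to-\bm k$. Here $h_{R\perp}$ belongs to $b_1$ helicity $\pm1$ and $h_{R\parallel}$ to helicity $0$. We collect them in a vector $h_R$. The helicity sum defines the inner product
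\begin{equation}
\langle h,h'\rangle=h^\dagger\mathsf G h',\qquad \mathsf G=\mathrm{diag}(2,1).
\end{equation}

The problem has two dimensionless variables,
\begin{equation}
r=2\beta^2/b^2,\qquad w=P^2/4b^2 .
\end{equation}
We set $b=1$ in the derivation and abbreviate
\begin{equation}
\begin{gathered}
u=\frac1{1+r},\quad \tau=\frac{r-1}{r+1},\quad \nu=\frac{2r}{(1+r)^2},\\
z=\nu w,\qquad \rho=2u(1+u)w .
\end{gathered}
\end{equation}
Let $F_{il}(\bm K)=\int d^3k\,\Phi_{il}\,e^{-q^2}$. Trading factors of $\bm q$ for derivatives with respect to $\bm K$ gives
\begin{equation}
2T_{ij}=\partial_j\big[(\tfrac12\partial_l-K_l)F_{il}\big]+2F_{ij}.
\label{eq:TF}
\end{equation}

To find $F_{il}$ we use the generating function
\begin{equation}
\sum_j(-\lambda)^jL_j^\alpha\Big(\frac{k^2}{\beta^2}\Big)e^{-k^2/2\beta^2}
=\frac{e^{-ak^2}}{(1+\lambda)^{\alpha+1}},
\end{equation}
where $a=(1-\lambda)/[r(1+\lambda)]$. Multiply it by $H_L(\bm k)e^{-q^2}$, with $H_L$ a homogeneous harmonic polynomial of degree $L=\alpha-1/2$, and integrate over $\bm k$. The result is $\pi^{3/2}(1-u)^{\alpha+1}H_L(\bm K)e^{-uw}$ times
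\begin{equation}
\frac{\exp[z\lambda/(1+\tau\lambda)]}{(1+\tau\lambda)^{\alpha+1}}
\equiv\sum_j\lambda^jp_j^\alpha(z).
\label{eq:gen}
\end{equation}
Explicitly, $p_j^\alpha(z)=(-\tau)^jL_j^\alpha(z/\tau)$, which becomes $z^j/j!$ at $\tau=0$. Write $p=p_n^{1/2}$ and $\tilde p=p_{n-1}^{5/2}$. Using $\mathcal N_{n-1,2}/\mathcal N_{n,0}=(nN)^{-1/2}$ and dropping a common constant, we obtain
\begin{equation}
\begin{aligned}
F^S_{il}&=\delta_{il}\,e^{-uw}p,\\
F^D_{il}&=\frac{\nu}{\sqrt{2nN}}\,(3K_iK_l-w\delta_{il})\,e^{-uw}\tilde p .
\end{aligned}
\label{eq:F}
\end{equation}

The two polynomials are related by
\begin{equation}
\begin{gathered}
\tilde p=p'-\tau p'',\qquad np=z\tilde p-\tfrac32\tau p',\\
\tfrac52\tilde p+z\tilde p'=Np',
\end{gathered}
\label{eq:contig}
\end{equation}
where a prime means $d/dz$. The first two relations follow by differentiating Eq.~(\ref{eq:gen}) in $z$ and in $\lambda$. The third is the derivative of the second, combined with the first. With $\mu=w\tilde p$, the third relation gives
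\begin{equation}
\begin{aligned}
(\tfrac12\partial_l-K_l)F^S_{il}&=K_ie^{-uw}U_S,\\
(\tfrac12\partial_l-K_l)F^D_{il}&=\frac{2\nu}{\sqrt{2nN}}\,K_ie^{-uw}U_D,
\end{aligned}
\end{equation}
where
\begin{equation}
U_S=\nu p'-(1+u)p,\qquad U_D=Np'-(1+u)\mu .
\label{eq:U}
\end{equation}

The tensor $\partial_j(K_ie^{-uw}U)$ has transverse part $e^{-uw}U$ and longitudinal part $e^{-uw}[U+2w(dU/dw-uU)]$. We insert this in Eq.~(\ref{eq:TF}), use $d\mu/dw=Np'-\frac32\tilde p$, and drop the common factor $\nu e^{-uw}/2$. The result is
\begin{equation}
h_S=X+\frac p\nu\,v_S,\quad
h_D=\sqrt{\frac{2N}{n}}\Big(X+\frac\mu N\,v_D\Big),
\label{eq:h}
\end{equation}
where, in $(\perp,\parallel)$ components,
\begin{equation}
\begin{aligned}
X&=\big(p',\;[1-2(1+2u)w]\,p'+2zp''\big),\\
v_S&=(1-u,\;1-u+\rho),\\
v_D&=(-2-u,\;4+2u+\rho).
\end{aligned}
\label{eq:X}
\end{equation}
As a check, take $n=1$, $r=2$, and $\chi=P/\beta$. Then $2h_{S\perp}+h_{S\parallel}\propto1-\frac79\chi^2+\frac2{27}\chi^4$ and $h_{S\parallel}-h_{S\perp}\propto\chi^2(1-\frac2{39}\chi^2)$. These are the known $S$- and $D$-wave polynomials for $2S\to1P+1S$~\cite{Barnes}.

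The same vector $X$ appears in both amplitudes. Moreover, the first two relations in Eq.~(\ref{eq:contig}) express $p$ and $\mu$ through it:
\begin{equation}
\begin{aligned}
np/\nu&=\ell_S^TX,&\ell_S&=(cw-2t,\,-t),\\
\mu&=\ell_D^TX,&\ell_D&=(cw+t,\,-t),
\end{aligned}
\end{equation}
with $t=\tau/2\nu=(r^2-1)/4r$ and $c=1-2t(1+2u)=(3-r^2)/2r$. Therefore
\begin{equation}
\begin{aligned}
h_S&=\mathsf M_SX,&\mathsf M_S&=1+v_S\ell_S^T/n,\\
h_D&=\sqrt{2N/n}\;\mathsf M_DX,&\mathsf M_D&=1+v_D\ell_D^T/N .
\end{aligned}
\label{eq:M}
\end{equation}
All the Laguerre polynomials are now contained in $X$. This vector does not vanish for $P>0$, because $p'=p_{n-1}^{3/2}$ has no multiple zero at $z>0$.

\subsection{Sign of the overlap}

We now prove that
\begin{equation}
\langle h_S,h_D\rangle>0
\label{eq:main}
\end{equation}
for every $n\ge3$ whenever
\begin{equation}
\frac b3\le\beta\le b,\qquad
0<P^2\le\min\Big(\frac{16b^2}3,\frac{40\beta^2}3\Big).
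\label{eq:domain}
\end{equation}
With $x=w/r$, the closure of this region is $2/9\le r\le2$, $0\le w\le4/3$, $x\le5/3$.

By Eq.~(\ref{eq:M}), it suffices to show that the symmetric part $\mathsf B_{\rm sym}$ of $\mathsf B=\mathsf M_S^T\mathsf G\mathsf M_D$ is positive definite there. No information on the direction of $X$ is then needed.

Define $\Delta_S=n\det\mathsf M_S=n+\ell_S^Tv_S$ and $\Delta_D=N\det\mathsf M_D=N+\ell_D^Tv_D$. They are
\begin{equation}
\begin{aligned}
\Delta_S&=n+\frac34-\frac{3r}4+x\Big(1-\frac{r^2}2\Big),\\
\Delta_D&=n+\frac34-\frac{3r}2+\frac9{4r}-x\Big(\frac72-r^2\Big).
\end{aligned}
\end{equation}
The antisymmetric part is measured by $\Omega=nN(\mathsf B_{\parallel\perp}-\mathsf B_{\perp\parallel})$. Multiplying out gives
\begin{equation}
\begin{aligned}
\Omega={}&n\,[\,2(2+u)cw+\rho(cw+t)\,]\\
&-N[(1-u)cw+\rho(cw-2t)]\\
&-3t^2\rho\,(5+u+\rho)\\
={}&\frac{3x}8\Big[(4-r^2)(4n+3-2x)+r-\frac{12}r\Big].
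\end{aligned}
\end{equation}
Since $\det\mathsf B=2\Delta_S\Delta_D/(nN)$,
\begin{equation}
\det\mathsf B_{\rm sym}=\frac{8nN\Delta_S\Delta_D-\Omega^2}{4n^2N^2}.
\end{equation}
The closed region is connected and contains the point $r=1$, $w=0$, where $\mathsf B=\mathsf G$. Positive definiteness therefore follows if
\begin{equation}
\Omega^2<8nN\,\Delta_S\Delta_D
\label{eq:crit}
\end{equation}
everywhere in it. We first take $n=3$, for which $8nN=108$.

\emph{Bound on $\Omega$.} We have $\Omega=\frac38(xY-8x^2+2w^2)$ with $Y=60+r-15r^2-12/r$. The function $Y$ is concave. Its endpoint values give $Y\ge-4$. Its tangent at $r=3/4$ has height $581/16$ and slope $-1/6$, which gives $Y<36.5$. The expression $36.5x-8x^2$ increases for $x\le5/3$, so
\begin{equation}
-11<\Omega\le\frac38\Big(\frac{365}6-\frac{200}9+\frac{32}9\Big)<16 .
\end{equation}

\emph{Bound on $\Delta_S\Delta_D$.} At fixed $r$ both factors are linear in $w$. If they are positive at both ends of the $w$ interval, the logarithm of their product is concave and the minimum lies at an end. There are three edges to check.

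On $w=0$ we have $\Delta_S\ge9/4$ and $\Delta_D\ge15/8$.

On $w=4/3$, with $4/5\le r\le2$,
\begin{equation}
\Delta_S=\frac{15}4+\frac4{3r}-\frac{17r}{12},\quad
\Delta_D=\frac{15}4-\frac{29}{12r}-\frac r6 .
\end{equation}
The first decreases with $r$ and the second increases. On the intervals $[0.8,0.85]$, $[0.85,1.2]$, and $[1.2,2]$, the product thus exceeds $4.11\times0.595$, $3.16\times0.765$, and $1.58\times1.536$, respectively. Each of these is larger than $2.4$.

On $x=5/3$, with $r\le4/5$, both factors decrease with $r$. They are smallest at $r=4/5$, which was just covered.

Hence both factors are positive and $108\,\Delta_S\Delta_D>259>16^2$. This proves Eq.~(\ref{eq:crit}) for $n=3$.

\emph{Higher $n$.} For $n=3+j$, both $\Delta_S$ and $\Delta_D$ increase by $j$, so $\sqrt{\Delta_S\Delta_D}>\sqrt{2.4}+j$. At the same time $\Omega$ changes by $\frac32jx(4-r^2)$, which lies in $[0,10j]$. Then $\sqrt{8nN\Delta_S\Delta_D}>16+10j>|\Omega|$, and Eq.~(\ref{eq:main}) is proved.

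At $\sqrt s=2.283$ GeV the momentum is $P=0.803$ GeV. Equation~(\ref{eq:domain}) therefore covers all energies from threshold through both resonance masses if $b/3\le\beta\le b$, $b\ge0.35$ GeV, and $\beta\ge0.22$ GeV. This allows for $\beta=0.41$ GeV, used in Ref.~\cite{Wu}, as well as $\beta=0.23$--$0.24$ GeV, used for the $\omega(3D)$ in Ref.~\cite{Pang}.

For equal sizes the range is larger. At $r=2$ and $n=3$ we have $\Omega=-3w/4$, $\Delta_S=9/4-w/2$, and $\Delta_D=15/8+w/4$, so Eq.~(\ref{eq:crit}) holds for all $w\le4$. With $\beta=b=0.41$ GeV this includes the entire BESIII scan, which ends at $w=2.5$.

\section{THE CROSS SECTION OF $e^+e^-\to b_1(1235)\pi$ NEAR 2.2 GeV}
\label{sec:xs}

The $b_1$ is an axial vector and the pion a pseudoscalar. Parity then requires the current matrix element in the center-of-mass frame to be even in $\bm P$:
\begin{equation}
\langle b_1\pi|J^i|0\rangle=\big[A_\perp(\delta_{ij}-\hat P_i\hat P_j)+A_\parallel\hat P_i\hat P_j\big]e_j^* .
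\end{equation}
The Levi-Civita vertex of Ref.~\cite{Wu} reduces to $\bm P\times\bm e^*$, which is odd. It describes a final vector meson and is forbidden here. Contracting with the lepton tensor gives, for each charge channel,
\begin{equation}
\begin{aligned}
\frac{d\sigma}{d\cos\theta}&=\frac{\pi\alpha^2P}{2s^{5/2}}
\big[|A_\perp|^2(1+\cos^2\theta)+|A_\parallel|^2\sin^2\theta\big],\\
\sigma&=\frac{2\pi\alpha^2P}{3s^{5/2}}\,\langle A,A\rangle .
\end{aligned}
\label{eq:sigma}
\end{equation}

As in Refs.~\cite{Zhou,Wu}, we add two Breit--Wigner terms to a direct term:
\begin{equation}
A=A_{\rm Dir}+\sum_{R=S,D}\frac{Z_R}{D_R},\quad
D_R=m_R^2-s-im_R\Gamma_R .
\end{equation}
The numerators, which we call the residues, are $Z_R=g_Rh_R$ up to a common factor. They are evaluated at the same momentum $P(s)$. Equations~(\ref{eq:gsign}) and (\ref{eq:main}) give our main result,
\begin{equation}
\langle Z_S,Z_D\rangle<0 .
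\label{eq:Z}
\end{equation}
The relative phase $\arg\langle Z_S,Z_D\rangle$ is $\pi$ throughout the region~(\ref{eq:domain}).

The sign has a simple origin. For massless quarks the vector current creates a fixed combination of $^3S_1$ and $^3D_1$ waves~\cite{Glozman}, which by Eq.~(\ref{eq:current}) has its spin vector transverse to $\bm k$. At $P=0$ the vertex in Eq.~(\ref{eq:T}) selects the component along $\bm k$. The two waves must then cancel when summed over all radial excitations. Equation~(\ref{eq:Z}) shows that the opposition persists within a single shell, at physical $m$ and $P$.

Its strength is described by
\begin{equation}
C=\frac{\langle h_S,h_D\rangle}{\|h_S\|\,\|h_D\|},\quad
\eta=\frac{\|h_D\|}{\|h_S\|},\quad
\xi=\Big|\frac{g_D}{g_S}\Big|\,\eta ,
\end{equation}
none of which depends on the pair creation strength. If $\sigma_R$ is the cross section from state $R$ alone, the resonant part of $\sigma$ is
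\begin{equation}
\sigma_{\rm res}=\sigma_S+\sigma_D-2C\sqrt{\sigma_S\sigma_D}\,\cos\delta ,
\label{eq:res}
\end{equation}
with $0<C\le1$ and
\begin{equation}
\cos\delta=\frac{(s-m_S^2)(s-m_D^2)+m_S\Gamma_Sm_D\Gamma_D}{|D_SD_D|}.
\label{eq:delta}
\end{equation}

Tensor forces and common decay channels can mix the two states. The resonant amplitude is then $\sum_{RR'}h_R[(\mathsf m^2-s)^{-1}]_{RR'}\,g_{R'}$, with a complex $2\times2$ mass matrix $\mathsf m^2$. For distinct eigenvalues $s_1$ and $s_2$, we have $(\mathsf m^2-s)^{-1}=\sum_k\Pi_k/(s_k-s)$, and the projectors obey $\Pi_1+\Pi_2=1$. The residues $Z_1$ and $Z_2$ of the mixed states, at a common $P$, therefore satisfy $Z_1+Z_2=Z_S+Z_D$, or
\begin{equation}
\frac{\|Z_1+Z_2\|^2}{\|Z_S\|^2}=\kappa\equiv1+\xi^2-2C\xi<1+\xi^2 .
\label{eq:sum}
\end{equation}
Strong mixing can change the relative sign of the individual residues, but it leaves the cancellation in their sum intact. In the scheme of Ref.~\cite{Bai} the upper state almost decouples from the photon, and Eq.~(\ref{eq:sum}) then gives the strength of the lower one.

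\section{NUMERICAL RESULTS AND COMPARISON WITH EARLIER WORK}
\label{sec:num}

For $n=3$ the only polynomial needed in Eq.~(\ref{eq:M}) is $p'=\frac12z^2-\frac72\tau z+\frac{35}8\tau^2$. Table~\ref{tab:res} follows by direct substitution, with $|g_D/g_S|=0.544$ from Table~\ref{tab:input}. For $b=0.41$ GeV, the two resonance masses correspond to $w=0.80$ and $0.96$.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$r$ & $w$ & $C$ & $\eta$ & $\xi$ & $\kappa$ & $f_\parallel^S$ & $f_\parallel^D$\\
\hline
2   & 0.80 & 0.90 & 0.95 & 0.52 & 0.33 & 0.90 & 0.99\\
2   & 0.96 & 0.86 & 1.06 & 0.58 & 0.34 & 0.94 & 0.93\\
3/2 & 0.80 & 0.97 & 1.62 & 0.88 & 0.07 & 0.99 & 0.90\\
1   & 0.80 & 0.94 & 1.88 & 1.02 & 0.13 & 0.66 & 0.93\\
1   & 0.50 & 0.99 & 1.84 & 1.00 & 0.03 & 0.81 & 0.93\\
1/2 & 0.80 & 0.79 & 0.49 & 0.27 & 0.65 & 0.00 & 0.40\\
\end{tabular}
\end{ruledtabular}
\caption{Overlap $C$, decay amplitude ratio $\eta$, residue ratio $\xi$, mixing invariant $\kappa$, and longitudinal fractions $f_\parallel^R=h_{R\parallel}^2/\|h_R\|^2$ for the $\omega(4S)$ and $\omega(3D)$.}
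\label{tab:res}
\end{table}

The individual amplitudes do change sign in this range. At $w=0.8$, Eq.~(\ref{eq:M}) gives $h_S=(0.173,-0.722)$ for $r=2$, $(-0.011,-0.181)$ for $r=3/2$, and $(0.091,0.180)$ for $r=1$. The vector $h_D$ turns with it, and $C$ stays at or above $0.9$ at these three points. In the rows with $r\ge1$ we find $\xi\simeq0.5$--$1$, which accounts for the comparable contributions found by fitting in Ref.~\cite{Wu}.

\emph{Interference.} With the parameters of Table~\ref{tab:input}, the numerator of Eq.~(\ref{eq:delta}) is negative only within $2.217<\sqrt s<2.247$ GeV, and it is never below $-0.0042$ GeV$^4$. In that window $|D_SD_D|\ge|\mathrm{Im}\,D_SD_D^*|>0.098$ GeV$^4$, so $\cos\delta>-0.043$. Constructive $4S$--$3D$ interference thus adds at most $4.3\%$ to $\sigma_S+\sigma_D$. At all other energies covered by Eq.~(\ref{eq:domain}), including both masses, the interference is destructive.

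\emph{Line shape.} The quantities $m_S\Gamma_S$, $m_D\Gamma_D$, and $(m_D^2-m_S^2)/2$ are $0.227$, $0.215$, and $0.230$ GeV$^2$. To see the shape, set them equal and neglect the energy dependence of the vertices and phase space. With $\zeta=(2s-m_S^2-m_D^2)/(m_D^2-m_S^2)$, Eq.~(\ref{eq:res}) becomes
\begin{equation}
\sigma_{\rm res}\propto\frac{\kappa\zeta^2-2(1-\xi^2)\zeta+2(1+\xi^2)}{\zeta^4+4}.
\end{equation}
For $\xi=1$, the ratio of the maximum to the central value is $\frac12[1+\sqrt{1+(1-C)^2}]$. For $C=0.9$ this is $1.002$, and the two states merge into one flat-topped structure centered at 2.23 GeV. Parallel residues of equal sign correspond to $C\to-1$ and would give two separate peaks, $62\%$ higher than the center. The measured shape also depends on $A_{\rm Dir}$, which we do not calculate.

\emph{Polarization.} By Eq.~(\ref{eq:sigma}), each resonance alone gives the distribution $1+\alpha_\theta\cos^2\theta$ with $\alpha_\theta=(1-3f_\parallel)/(1+f_\parallel)$. For equal sizes $\alpha_\theta$ lies between about $-0.9$ and $-1$, whereas the vertex of Ref.~\cite{Wu} implies $+1$. The last row of Table~\ref{tab:res} shows that the polarization, unlike the relative phase, is sensitive to $r$. A measurement would therefore constrain the meson sizes.

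\emph{Comparison with MGI wave functions.} The couplings listed in Ref.~\cite{Zhou} correspond to $\eta\simeq1.3/0.8\simeq1.6$, within the range of Table~\ref{tab:res}. Reference~\cite{Bai} uses a mixing angle of magnitude $31.1^\circ$. It finds $b_1\pi$ widths of $7.2$ MeV for the state whose dilepton width is enhanced and $50.5$ MeV for its partner, a ratio of $7.0$. At equal momenta, $\langle Z_S,Z_D\rangle\ge0$ would limit this ratio to $\cot^2 31.1^\circ=2.7$, while $7.0$ corresponds to $C\simeq0.7$ for $\eta=1.6$. The check is approximate because the two masses differ, but it indicates that the sign is not special to oscillator wave functions.

\emph{Comparison with fitted phases.} The value $\pi$ is close to the $3.02\pm0.06$ rad of Ref.~\cite{Zhou}, whose $b_1\pi$ vertex conserves parity. It is incompatible with the $0.14\pm0.15$ rad of Ref.~\cite{Wu}.

The sign depends on the channel. For a ground-state vector meson and a pseudoscalar, the spin trace gives the amplitude $\epsilon_{laj}(\frac12\partial_a-K_a)F_{il}$. From Eqs.~(\ref{eq:F}) and (\ref{eq:U}), its $D$ to $S$ ratio is $-\nu U_D/(\sqrt{2nN}\,U_S)$. At $r=2$ we have $U_S=\nu(p'-3p)$ and $U_D=n(p'-3p)$, so the ratio is $-\sqrt{n/2N}=-0.58$ and the residues have the same sign. The magnitude agrees with the MGI value $0.3/0.5$~\cite{Zhou}, and the sign with the $\rho\pi$ widths of Ref.~\cite{Bai}. However, the $\omega\eta$ fit of Ref.~\cite{Zhou} gives a phase difference of $3.4\pm0.5$ rad instead of $0$. In view of this, and of the ambiguity of fitted phases~\cite{multi}, we do not count the agreement in $b_1\pi$ as an experimental confirmation.

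\section{SUMMARY}
\label{sec:sum}

We have calculated the $\omega(4S)$--$\omega(3D)$ interference in $e^+e^-\to b_1(1235)\pi$, which earlier analyses obtained by fitting. In the QPC model both decay amplitudes are linear images of one vector that carries the radial node structure. Their overlap is positive throughout the region~(\ref{eq:domain}), and the photon couplings have opposite signs. The relative phase is therefore $\pi$, and the same holds for all higher $(n+1)S$--$nD$ pairs in that region. The two states can form a single structure near 2.2 GeV, but within the model it cannot come from significant constructive interference between them. For mixed states the cancellation takes the form of Eq.~(\ref{eq:sum}).

These statements assume oscillator wave functions with a common size for the two $\omega$ states. We have not refitted the BESIII data, and the phase relative to the continuum remains free. A partial wave analysis that separates $A_\perp$ from $A_\parallel$ and imposes Eq.~(\ref{eq:M}) would test the $4S$--$3D$ assignment without an adjustable relative phase between the two resonances.

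\end{document}
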